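\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumitem,tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\id}{\mathsf{id}}

\title[$\M$-adhesivity versus hereditary pushouts]{$\M$-adhesivity versus hereditary pushouts,\\ with an application to the embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{$\M$-adhesive categories} are the usual setting for double-pushout rewriting. They include the \emph{partial map adhesive} categories, in which pushouts along $\M$ remain pushouts among partial maps. We settle the converse inclusion: it holds whenever $\M$ contains the split monomorphisms, and it fails in general, even for adhesive HLR categories. Passing to a larger category does not always repair the failure. We construct weak adhesive HLR categories with no faithful, and no conservative, structure-preserving functor into a partial map adhesive category, and in particular none into a topos or a quasitopos. Moreover, the $\M$-adhesive categories which do have such a functor cannot be described by finitely many first-order axioms.
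\end{abstract}
\maketitle

\section{Introduction}

\emph{Adhesive categories} \cite{LS05} isolate the interplay between pushouts and pullbacks on which double-pushout rewriting depends. Since simple graphs, Petri nets and many other structures of interest are not adhesive, the definition has been relaxed. One fixes a class $\M$ of monomorphisms and then takes one of two routes. The first requires the Van Kampen property of pushouts along $\M$, possibly only for some cubes \cite{EEPT06}. The second, due to Heindel \cite{Hei10,Hei12}, requires these pushouts to be \emph{hereditary} \cite{Ken91}, that is, to remain pushouts in the category of partial maps. It leads to \emph{partial map adhesive} categories.

Ehrig, Golas and Hermann \cite{EGH10} arranged these notions in a hierarchy. They proposed the vertical weak variant, under the name of \emph{$\M$-adhesivity}, as a general framework for rewriting, and showed that it is implied by partial map adhesivity. To our knowledge the converse has remained undecided. The known separating example, Heindel's list sets, answers a different question: it distinguishes the vertical weak variant from the horizontal one (see also \cite[Sec.~5]{BHK23}).

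A related gap concerns representation. Lack \cite{Lac11} embedded every small adhesive category in a topos. Garner and Lack \cite{GL12} obtained embeddings in toposes and quasitoposes for pushouts along regular monomorphisms, and Castelnovo and Miculan \cite{CM25} treated a class of $\M,\N$-adhesive categories. All these theorems need pushouts that are stable under arbitrary pullbacks, so they do not cover the weak notions. For the latter one should only ask to preserve pushouts and pullbacks along $\M$. One may also allow any partial map adhesive category as a target, which includes all toposes and quasitoposes.

Our approach starts from an idea of Castelnovo, Gadducci and Miculan \cite{CGM22}: adhesivity can be imported along a family of functors which jointly preserves and reflects the relevant limits and colimits. Such a family transports the Van Kampen property, which speaks of a given cube. It need not transport hereditariness, which asserts that a certain arrow lies in $\M$. We exploit this difference to build counterexamples, and we add a companion criterion for reflective subcategories to make them survive any enlargement of the category.

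The paper contributes:
\begin{enumerate}[label=(\alph*)]
\item a proof that $\M$-adhesivity and partial map adhesivity coincide when $\M$ contains the split monomorphisms, with a resulting embedding theorem (Theorem~\ref{thm:split} and Corollary~\ref{cor:embed});
\item an adhesive HLR category which is not partial map adhesive, and the list of all implications between the four notions involved (Theorems~\ref{thm:convex} and~\ref{thm:hier});
\item weak adhesive HLR categories which cannot be embedded in any partial map adhesive category (Theorem~\ref{thm:noemb});
\item a proof that embeddability is not finitely axiomatisable (Corollary~\ref{cor:nfa}).
\end{enumerate}

\medskip
\noindent\textit{Synopsis.} Section~\ref{sec:crit} recalls the definitions and gives the two transfer criteria. Section~\ref{sec:pos} contains the positive results. In Section~\ref{sec:graphs} we complete the hierarchy, mostly by means of categories of graphs. Section~\ref{sec:net} introduces relay networks and proves (c) and (d). Section~\ref{sec:concl} lists some remaining questions.

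\section{Weak adhesivity via conservative families and reflections}\label{sec:crit}

In this section we restate the notions of adhesivity in terms of subobjects, and then show how to transfer them between categories.

\subsection{$\M$-adhesive and partial map adhesive categories}

\begin{defi}
A \emph{preadhesive pair} $(\cat A,\M)$ consists of a category and a class of monomorphisms such that
\begin{enumerate}[label=(\roman*)]
\item $\M$ contains the isomorphisms and is closed under composition;
\item pullbacks and pushouts along arrows of $\M$ exist, and $\M$ is stable under both.
\end{enumerate}
We call these \emph{$\M$-pullbacks} and \emph{$\M$-pushouts}. An \emph{$\M,\M$-pushout} is a pushout of two arrows of $\M$.
\end{defi}

We write $\Sub(X)$ for the poset of subobjects of $X$ represented by arrows of $\M$, and $h^*$ for inverse image along $h$. A subobject is named by its domain or by a representing arrow. If $U\leq V$ in $\Sub(X)$, then $U\to V$ is in $\M$, because it is a pullback of $U\to X$.

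A \emph{partial map} $X\rightharpoonup Y$ is a subobject $U\in\Sub(X)$ together with an arrow $U\to Y$. Partial maps are restricted along arrows $X'\to X$ by pullback, which gives a contravariant functor $\Par(-,Y)$.

Throughout the paper we refer to the following square, always with $m\in\M$, and to cubes over it.
\begin{equation}\label{eq:sq}
\begin{tikzcd}
A \ar[r,"f"] \ar[d,"m"'] & B \ar[d,"n"] \\
C \ar[r,"g"'] & D
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[row sep=small,column sep=small]
& A' \ar[rr,"f'"] \ar[dl,"m'"'] \ar[dd,"a" near start] && B' \ar[dl,"n'"] \ar[dd,"b"] \\
C' \ar[rr,"g'" near end,crossing over] \ar[dd,"c"'] && D' & \\
& A \ar[rr,"f" near start] \ar[dl,"m"'] && B \ar[dl,"n"] \\
C \ar[rr,"g"'] && D \ar[from=uu,"d" near start,crossing over] &
\end{tikzcd}
\end{equation}
The \emph{back} faces are the vertical faces containing $A$, and the \emph{front} faces are those containing $D$.

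\begin{defi}[\cite{EEPT06,EGH10,Hei10}]
Consider the commutative cubes \eqref{eq:sq} whose bottom face is an $\M$-pushout and whose back faces are pullbacks. Call such a cube \emph{good} when its top face is a pushout if and only if its front faces are pullbacks. A preadhesive pair is
\begin{itemize}[leftmargin=3.5em]
\item[(VK)] \emph{adhesive HLR} if all these cubes are good;
\item[(H)] \emph{horizontal weak adhesive HLR} if those with $f\in\M$ are good;
\item[(V)] \emph{$\M$-adhesive}, or \emph{vertical weak adhesive HLR}, if those with $b,c,d\in\M$ are good;
\item[(P)] \emph{partial map adhesive} if every $\M$-pushout is \emph{hereditary}: any two partial maps $B\rightharpoonup Y$ and $C\rightharpoonup Y$ which agree on $A$ are the restrictions of a unique partial map $D\rightharpoonup Y$.
\end{itemize}
It is \emph{weak adhesive HLR} if it satisfies both (H) and (V).
\end{defi}

\begin{rem}
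We follow the terminology of \cite{EGH10}; in \cite{CGM22,CM25} the word ``$\M$-adhesive'' means (VK). Clearly (VK) implies (H) and (V). We use without proof that $\cat{Set}$ and the category $\cat{Graph}$ of directed multigraphs satisfy (VK) for the class of all monomorphisms \cite{LS05}.
\end{rem}

\begin{defi}
Given an $\M$-pushout \eqref{eq:sq}, a \emph{compatible pair} consists of $B'\in\Sub(B)$ and $C'\in\Sub(C)$ with $f^*B'=m^*C'$. Writing $A'$ for this subobject of $A$, the \emph{comparison arrow} of the pair is the induced arrow $B'+_{A'}C'\to D$. We consider three conditions, each required of every $\M$-pushout.
\begin{itemize}[leftmargin=3.5em]
\item[(pb)] The square is a pullback, that is, $g^*B=A$.
\item[(st)] For every $E\in\Sub(D)$, the square with corners $(nf)^*E$, $n^*E$, $g^*E$ and $E$ is a pushout.
\item[(gl)] Every compatible pair has the form $(n^*E,g^*E)$ for some $E\in\Sub(D)$.
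\end{itemize}
\end{defi}

\begin{rem}\label{rem:det}
Under (st), the inclusion of $E$ is the comparison arrow of $(n^*E,g^*E)$. So $E$ is determined by these two inverse images.
\end{rem}

The first point below is a weak analogue of \cite[Thm.~A]{GL12}. The other two are essentially the description of hereditary pushouts in \cite{Hei10,EGH10}; compare also \cite[Sec.~3]{GLin}. We prove them in the form that we need.

\begin{lem}\label{lem:char}
For a preadhesive pair the following hold.
\begin{enumerate}
\item \textup{(V)} is equivalent to the conjunction of \textup{(pb)} and \textup{(st)}.
\item \textup{(P)} is equivalent to the conjunction of \textup{(st)} and \textup{(gl)}, and it implies \textup{(V)}.
\item Under \textup{(V)}, property \textup{(P)} holds if and only if all comparison arrows are in $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume (V). Condition (st) is one half of goodness. For (pb), take the cube with $m'=a=\id_A$, $n'=b=\id_B$, $f'=g'=f$, $c=m$ and $d=n$. Its top face is a pushout, and one of its front faces is the given square.

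Conversely, assume (pb) and (st), and take a cube with $b,c,d\in\M$. If the front faces are pullbacks, the top is a pushout by (st). Suppose that the top is a pushout; it is an $\M$-pushout, since $m'$ is a pullback of $m$. The subobject $d^*B$ of $D'$ has inverse image $B'$ along $n'$ and inverse image $c^*g^*B=c^*A=A'$ along $g'$. By (pb), so has the subobject $n'$. Thus $d^*B=B'$ by Remark~\ref{rem:det}, and one front face is a pullback.

For the other, let $C''=g^*D'$, with projection $g''\colon C''\to D'$, and let $j\colon C'\to C''$ be the inclusion. We have $m^*C''=f^*n^*D'=f^*B'=A'$. By (st), $D'$ is the pushout of $C''\leftarrow A'\to B'$. It is also the pushout of $C'\leftarrow A'\to B'$, so by pushout cancellation the square $g''\circ j=\id_{D'}\circ g'$ is a pushout. As $j\in\M$, this square is a pullback by (pb). Hence $j$ is invertible.

(2) Assume (st) and (gl). The domains of two partial maps which agree on $A$ form a compatible pair. It comes from a unique $E\in\Sub(D)$, and by (st) the two maps extend uniquely to $E$.

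Conversely, assume (P). A compatible pair gives partial maps $B'\to D$ and $C'\to D$ which agree on $A$, and the domain $E$ of their extension witnesses (gl). This witness is unique, because the inclusion of any witness is an extension of the same two partial maps. Now take any $E\in\Sub(D)$. A cocone on $g^*E\leftarrow (nf)^*E\to n^*E$ is a pair of partial maps which agree on $A$. It has a unique extension, whose domain must be $E$. This proves (st).

Finally, the pair $(B,A)$ is compatible, with comparison arrow $n$. By (gl) and (st) we get $g^*B=A$. So (pb) holds, and (V) follows from (1).

(3) If $E$ witnesses (gl), its inclusion is the comparison arrow, by (st). If the comparison arrow is in $\M$, then (V) shows that it witnesses (gl).
\end{proof}

\subsection{Two transfer criteria}

A family of functors is \emph{jointly conservative} if an arrow is invertible whenever all its images are. The first criterion adapts the main theorem of \cite{CGM22} to the weak notions.

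\begin{thm}\label{thm:family}
Let $F_j\colon(\cat A,\M)\to(\cat B_j,\M_j)$ be a jointly conservative family of functors between preadhesive pairs. Suppose that each $F_j$ sends $\M$ into $\M_j$ and preserves $\M$-pullbacks.
\begin{enumerate}
\item If each $F_j$ preserves $\M,\M$-pushouts and each target satisfies \textup{(H)}, so does $(\cat A,\M)$.
\item If each $F_j$ preserves $\M$-pushouts and each target satisfies \textup{(V)}, so does $(\cat A,\M)$.
\item If $\cat A$ has pullbacks, each $F_j$ preserves pullbacks and $\M$-pushouts, and each target satisfies \textup{(VK)}, so does $(\cat A,\M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the span of a commutative square has a pushout which every $F_j$ preserves. Applying joint conservativity to the arrow out of this pushout, we see that the square is a pushout if and only if all its images are. The dual statement holds for pullbacks.

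Take a cube of the relevant kind. In each of the three cases, the observation applies to the top and bottom faces as pushouts, and to the four vertical faces as pullbacks. Indeed, in case (1) the arrows $m,f,n,g,m',f'$ are in $\M$, and in case (2) so are $m,m',b,c,d$. The images of the cube are therefore cubes of the same kind. They are good, and so the original cube is good.
\end{proof}

The second criterion works in the opposite direction, along a reflector which may be far from conservative.

\begin{thm}\label{thm:refl}
Let $(\cat B,\N)$ satisfy \textup{(V)}, and let $\cat A$ be a full replete reflective subcategory of $\cat B$, with reflector $Q$ and unit $\eta$. Suppose that $Q(\N)\subseteq\N$ and that, for every $X$ in $\cat B$, the maps
\[Q\colon\Sub(X)\to\Sub(QX),\qquad \eta_X^*\colon\Sub(QX)\to\Sub(X)\]
are mutually inverse. Let $\M$ consist of the arrows of $\N$ which lie in $\cat A$. Then $(\cat A,\M)$ is a preadhesive pair satisfying \textup{(V)}.
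\end{thm}

\begin{proof}
The subcategory $\cat A$ is closed under the pullbacks that exist in $\cat B$. So $\M$-pullbacks exist and $\M$ is stable under them.

Given $m\in\M$ and $f$ in $\cat A$, let $n_0\colon B\to D_0$ and $g_0\colon C\to D_0$ form their pushout in $\cat B$. Their pushout in $\cat A$ is $D=QD_0$, with $n=\eta_{D_0}n_0$ and $g=\eta_{D_0}g_0$. Since $n=Q(n_0)\eta_B$ and $\eta_B$ is invertible, $n$ is in $\M$ and $\eta_{D_0}^*(n)=n_0$. Thus $g^*(n)=g_0^*(n_0)=A$, which is (pb).

Let $E\in\Sub(D)$ and $E_0=\eta_{D_0}^*E$. By (st) in $\cat B$, the object $E_0$ is the pushout of $n_0^*E_0=n^*E$ and $g_0^*E_0=g^*E$ over $(nf)^*E$. These three objects lie in $\cat A$, so their pushout in $\cat A$ is $QE_0=E$. This is (st), and Lemma~\ref{lem:char} applies.
\end{proof}

\section{A sufficient condition for hereditary pushouts}\label{sec:pos}

In this section we show that (V) and (P) agree for the most common choices of $\M$, and we deduce an embedding theorem.

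\subsection{Split monomorphisms}

The subobject required by (gl) will be cut out by a pair of split monomorphisms. Cokernel pairs and their codiagonals are used in a similar way in \cite{JLS07,GL12}, to study unions of regular subobjects. There pushouts are stable under all pullbacks, whereas we only have (st).

\begin{thm}\label{thm:split}
Every $\M$-adhesive category in which $\M$ contains the split monomorphisms is partial map adhesive.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:char} it suffices to prove (gl). Take an $\M$-pushout \eqref{eq:sq} and a compatible pair $(B',C')$, with common inverse image $A'$. For $X\in\{A,B,C\}$ form the pushout $X_2=X+_{X'}X$, with coprojections $i_X,j_X\in\M$ and codiagonal $\nabla_X\colon X_2\to X$. By (pb),
\begin{equation}\label{eq:cok}
j_X^*(i_X)=X'.
\end{equation}
Let $m_2\colon A_2\to C_2$ and $f_2\colon A_2\to B_2$ be induced by $m$ and $f$.

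\emph{Step 1: $m_2\in\M$ and $i_C^*(m_2)=A$.}
The subobject $\nabla_C^*A$ of $C_2$ has inverse image $A$ along both $i_C$ and $j_C$, and its inverse image in $C'$ is $A'$. By (st) it is the pushout $A+_{A'}A$, and its inclusion is $m_2$.

\emph{Step 2: $f_2^*(i_B)=i_A$.}
By \eqref{eq:cok} we have
\[i_A^*f_2^*(i_B)=f^*i_B^*(i_B)=A,\qquad j_A^*f_2^*(i_B)=f^*j_B^*(i_B)=f^*B'=A'.\]
The subobject $i_A$ of $A_2$ has the same two inverse images, so Remark~\ref{rem:det} gives the claim.

\emph{Step 3: the required subobject.}
By Step~1 there is a pushout $D_2$ of $m_2$ and $f_2$, with legs $n_2\colon B_2\to D_2$ and $g_2\colon C_2\to D_2$. The coprojections induce arrows $i_D,j_D\colon D\to D_2$, and the codiagonals induce a common retraction $D_2\to D$ of them. By hypothesis, $i_D\in\M$.

Consider the cube with the pushout $D_2$ at the bottom, the pushout $D$ at the top, and vertical arrows $i_A,i_B,i_C,i_D$. Its back faces are pullbacks by Steps~1 and~2. By (V) so are its front faces, which means that $n_2^*(i_D)=i_B$ and $g_2^*(i_D)=i_C$. Put $E=j_D^*(i_D)\in\Sub(D)$. Using $j_Dn=n_2j_B$, $j_Dg=g_2j_C$ and \eqref{eq:cok}, we obtain
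\[n^*E=j_B^*(i_B)=B',\qquad g^*E=j_C^*(i_C)=C'.\qedhere\]
\end{proof}

\begin{cor}
Properties \textup{(V)} and \textup{(P)} are equivalent if $\M$ is the class of all monomorphisms, or of the regular, strong or extremal ones. The same holds if every arrow factors as an epimorphism followed by an arrow of $\M$.
\end{cor}

\begin{proof}
Split monomorphisms belong to the first four classes. In the last case, the epimorphic factor of a split monomorphism is invertible.
\end{proof}

\subsection{Partial map classifiers}

\begin{defi}
A functor $(\cat A,\M)\to(\cat B,\N)$ between preadhesive pairs is \emph{exact} if it sends $\M$ into $\N$ and preserves $\M$-pullbacks and $\M$-pushouts. A pair \emph{has partial map classifiers} if every functor $\Par(-,Y)$ is representable.
\end{defi}

A pair with partial map classifiers satisfies (P), since representable functors send pushouts to pullbacks. Toposes with their monomorphisms and quasitoposes with their regular monomorphisms are such pairs \cite[A2.4, A2.6]{Joh02}. The next proof restricts a known construction on presheaves \cite{CL02,GLin} to those which respect $\M$-pushouts.

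\begin{thm}\label{thm:class}
Every small partial map adhesive pair $(\cat A,\M)$ has a fully faithful exact functor into a pair $(\cat L,\N)$ with partial map classifiers, where $\cat L$ is locally presentable.
\end{thm}

\begin{proof}
Let $\cat L$ be the category of presheaves on $\cat A$ which send $\M$-pushouts to pullbacks. As the category of models of a small limit sketch, it is locally presentable and closed under limits of presheaves \cite[Ch.~1]{AR94}. The Yoneda functor $y\colon\cat A\to\cat L$ is fully faithful and preserves limits and $\M$-pushouts.

Let $\N$ consist of the arrows $F'\to F$ of $\cat L$ whose pullback along every $yX\to F$ has the form $yU\to yX$ with $U\in\Sub(X)$. These arrows are monic. The class $\N$ contains $y(\M)$ and the isomorphisms, and it is closed under composition and pullback.

For $G$ in $\cat L$, let $\widetilde G(X)$ be the set of pairs $(U,z)$ with $U\in\Sub(X)$ and $z\in G(U)$. Equivalently, it is the set of partial maps $yX\rightharpoonup G$. Two elements of $\widetilde G(B)$ and $\widetilde G(C)$ which agree on $A$ determine a compatible pair. By (gl) and (st), this pair comes from a unique $E\in\Sub(D)$, which is its $\M$-pushout. Since $G$ sends that pushout to a pullback, the two elements extend uniquely to an element of $\widetilde G(D)$. Hence $\widetilde G$ lies in $\cat L$.

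Restricting a partial map $F\rightharpoonup G$ along the elements $yX\to F$ gives an arrow $F\to\widetilde G$. Conversely, let $\tau\colon G\to\widetilde G$ send $z\in G(X)$ to $(X,z)$. The pullback of $\tau$ along $(U,z)$ is $yU\to yX$, with projection $z\colon yU\to G$. So $\tau\in\N$, and pulling back $\tau$ turns arrows $F\to\widetilde G$ into partial maps. The same computation shows that the two constructions are mutually inverse. Thus $\widetilde G$ represents $\Par(-,G)$.

It remains to see that $\N$ is stable under pushouts. Take a pushout \eqref{eq:sq} in $\cat L$ with $m\in\N$. The partial maps $(B,\id_B)$ and $(A,f)$, from $B$ and from $C$ to $B$, agree on $A$. By representability they extend to a partial map $(E,e)\colon D\rightharpoonup B$. Let $\iota\colon E\to D$ be the inclusion. Then $n=\iota n'$ for some $n'$ with $en'=\id_B$. The partial maps $(E,\iota)$ and $(E,ne)$ from $D$ to $D$ both restrict to $(B,n)$ and to $(A,nf)$, so they are equal. Hence $\iota=\iota n'e$, the arrow $n'$ is invertible, and $n\in\N$.
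\end{proof}

Theorems~\ref{thm:split} and~\ref{thm:class} together give the following.

\begin{cor}\label{cor:embed}
Every small $\M$-adhesive category in which $\M$ contains the split monomorphisms has a fully faithful exact functor into a locally presentable category with partial map classifiers.
\end{cor}

\section{Application to some categories of graphs}\label{sec:graphs}

In this section we show that the hypothesis of Theorem~\ref{thm:split} cannot be dropped, and we determine which combinations of the four properties occur.

We compute pushouts of graphs along inclusions $A\subseteq C$ as $D=B\sqcup(C\smallsetminus A)$, separately on vertices and on edges. The arrow $g$ acts as $f$ on $A$ and as the identity elsewhere, so $g^{-1}(B)=A$.

\subsection{Acyclic graphs}

Convex subgraphs are familiar from string diagram rewriting \cite{BGKSZ22}, where they serve as matches. We use them as the class $\M$.

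\begin{defi}
Let $\cat{Acyc}$ be the full subcategory of $\cat{Graph}$ on the graphs without directed cycles. A subgraph is \emph{convex} if it contains every directed path whose two endpoints it contains. Let $\mathcal C$ be the class of monomorphisms of $\cat{Acyc}$ with convex image.
\end{defi}

\begin{thm}\label{thm:convex}
The pair $(\cat{Acyc},\mathcal C)$ is adhesive HLR but not partial map adhesive.
\end{thm}

\begin{proof}
Morphisms send paths to paths. Hence $\cat{Acyc}$ is closed under pullbacks in $\cat{Graph}$, and $\mathcal C$ is stable under them. It is also closed under composition.

Let $D$ be the pushout in $\cat{Graph}$ of a convex inclusion $A\subseteq C$ along $f\colon A\to B$, with $B$ and $C$ acyclic. Suppose that a path of $D$ has its endpoints in $B$ and an edge outside $B$. Then it has a nonempty subpath with endpoints in $B$ whose edges and inner vertices are all outside $B$. This subpath lifts to a path of $C$ with endpoints in $A$ and edges outside $A$, contradicting convexity. So $B$ is convex in $D$.

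A cycle of $D$ which meets $B$ therefore lies in $B$, and a cycle which avoids $B$ lifts to $C$. Hence $D$ is acyclic and the pair is preadhesive. Theorem~\ref{thm:family}(3), applied to the inclusion in $\cat{Graph}$, gives (VK).

Now let $C$ consist of two disjoint edges $x\to a_1$ and $a_2\to z$. The discrete subgraph $A=\{a_1,a_2\}$ is convex. Pushing out along the map to a single vertex $B=\{a\}$ gives
\[D=(x\to a\to z).\]
The convex subgraphs $B'=\emptyset$ and $C'=\{x,z\}$ form a compatible pair. Its comparison arrow is the inclusion of $\{x,z\}$ in $D$, which is not convex. By Lemma~\ref{lem:char}(3), property (P) fails.
\end{proof}

\subsection{The complete hierarchy}

We need three more examples. The first is well known \cite{JLS07,BHK23}, and the second is a variant of Heindel's list sets \cite{Hei10}.

\begin{exa}\label{ex:simple}
Let $\cat{SGraph}$ be the category of directed graphs without parallel edges, and let $\M$ consist of the embeddings of full subgraphs.

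In $\cat{Graph}$, full subgraphs are closed under composition, pullback and pushout, so they satisfy (VK) by Theorem~\ref{thm:family}(3). They correspond to subsets of vertices, so Theorem~\ref{thm:refl} applies to the reflector which merges parallel edges. This gives (V) for $\cat{SGraph}$. Gluing two simple graphs along a common full subgraph creates no parallel edges, so Theorem~\ref{thm:family}(1) gives (H). Theorem~\ref{thm:split} gives (P).

To see that (VK) fails, take $C=(a_1\to z\leftarrow a_2)$, $A=\{a_1,a_2\}$ and $B=\{a\}$. Let $C'$ be $C$ with one edge removed, and put $A'=A$ and $B'=B$. Both pushouts equal $a\to z$, yet $C'\to C$ is not invertible.
\end{exa}

\begin{exa}\label{ex:rel}
Let $\cat{Rel}$ be the category of sets and relations, and let $\M$ consist of the injective functions. The inverse image of $U\subseteq Y$ along a relation $h\colon X\to Y$ is $\{x\mid h(x)\subseteq U\}$. Disjoint unions are coproducts, so $\M$-pushouts are again given by $D=B\sqcup(C\smallsetminus A)$.

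A subset of $D$ has the form $B'\sqcup W$ with $W\subseteq C\smallsetminus A$, and its inverse images are $B'$ and $f^*B'\sqcup W$. This proves (st) and (gl), hence (P) and (V). Property (H) fails: pulling back the pushout $1+_\emptyset 1$ along the relation $1\to 1+1$ which relates the point to both elements gives the square with corners $\emptyset,\emptyset,\emptyset,1$.
\end{exa}

\begin{exa}\label{ex:top}
Let $\cat{Set}^\top$ be $\cat{Set}$ with a new terminal object $\top$, which has no arrows to sets. Let $\M$ consist of the injective functions and $\id_\top$. Pullbacks and pushouts of sets are unchanged, and the pushout of an injection along $A\to\top$ is $\id_\top$. So the pair is preadhesive.

An $\M,\M$-pushout either lies in $\cat{Set}$, and then so does every cube over it, or consists of identities. Thus (H) holds. The pushout of $\emptyset\to1$ along $\emptyset\to\top$ is not a pullback, so (V) fails.
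\end{exa}

\begin{thm}\label{thm:hier}
A subset of $\{\mathrm{VK},\mathrm H,\mathrm V,\mathrm P\}$ is the exact set of properties of some preadhesive pair if and only if it is closed under the implications
\[\mathrm{VK}\Rightarrow\mathrm H,\qquad \mathrm{VK}\Rightarrow\mathrm V,\qquad \mathrm P\Rightarrow\mathrm V.\]
\end{thm}

\begin{proof}
We have already seen that the implications hold. In a product of two nonempty pairs, pullbacks, pushouts and subobjects are computed componentwise, and any diagram in one factor can be paired with a constant diagram in the other. So the product has one of the four properties exactly when both factors do. There are eight closed subsets, and they are realised as follows.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\mathrm{VK},\mathrm H,\mathrm V,\mathrm P & \cat{Set} & \mathrm H,\mathrm V & \cat{Acyc}\times\cat{SGraph}\\
\mathrm{VK},\mathrm H,\mathrm V & \cat{Acyc} & \mathrm V & \cat{Acyc}\times\cat{Rel}\\
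\mathrm H,\mathrm V,\mathrm P & \cat{SGraph} & \mathrm H & \cat{Set}^\top\\
\mathrm V,\mathrm P & \cat{Rel} & \text{none} & \cat{Set}^\top\times\cat{Rel}
\end{array}
\]
The entries are justified by Theorem~\ref{thm:convex} and Examples~\ref{ex:simple}--\ref{ex:top}.
\end{proof}

\section{Relay networks}\label{sec:net}

The defect of $\cat{Acyc}$ disappears once we embed it in $\cat{Graph}$. In this section we construct categories whose defect survives every embedding. Their objects contain relays, each of which short-circuits two nodes when all its switches are on. A pushout along $\M$ will be able to turn on at most one further switch of each relay that it attaches.

\subsection{Adhesivity of networks}

Fix an integer $r\geq1$.

\begin{defi}
A \emph{network} $X$ consists of four finite sets, of \emph{nodes}, \emph{switches}, \emph{tokens} and \emph{relays}, with the following structure.
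\begin{itemize}
\item Each token sits on a switch.
\item Each relay $e$ has $r+2$ \emph{ports}. Two \emph{end ports} point to nodes $\lambda(e)$ and $\rho(e)$, and $r$ \emph{switch ports} point to switches $s_1(e),\dots,s_r(e)$.
\end{itemize}
Morphisms are quadruples of functions which preserve this structure. They form a category $\cat{Net}_r$.

A switch is \emph{on} if some token sits on it. The \emph{weight} $w_X(e)$ is the number of indices $k$ for which $s_k(e)$ is on. A relay is \emph{closed} if its weight is $r$. A network is \emph{settled} if $\lambda(e)=\rho(e)$ for every closed relay $e$. We denote by $\cat K_r$ the full subcategory of settled networks.
\end{defi}

\begin{rem}\label{rem:Q}
Finite limits and colimits in $\cat{Net}_r$ are computed separately on the four sets, and morphisms never decrease weights. Let $\sim_X$ be the equivalence relation on nodes generated by $\lambda(e)\sim_X\rho(e)$ for closed $e$. Taking the quotient by $\sim_X$ changes no weight. It gives a surjective reflection $\eta_X\colon X\to QX$ into $\cat K_r$. In particular $\cat K_r$ has finite limits and colimits.
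\end{rem}

We say that a port \emph{lies in} a subnetwork if it points to an element of that subnetwork.

\begin{defi}
Let $0\leq i<r$. A subnetwork $U\subseteq X$ is \emph{$i$-tame} if the following hold.
\begin{itemize}[leftmargin=3.5em]
\item[(T1)] Every token sitting on a switch of $U$ belongs to $U$.
\item[(T2)] Every relay $e\notin U$ with some port lying in $U$ is of one of two kinds:
\begin{itemize}
\item[(s)] exactly one port of $e$ lies in $U$, and it is a switch port;
\item[(e)] no switch port of $e$ lies in $U$, and $w_X(e)\leq i$.
\end{itemize}
\end{itemize}
We write $\M_i$ for the class of injective morphisms with $i$-tame image, both in $\cat{Net}_r$ and in $\cat K_r$.
\end{defi}

Clearly $\M_0\subseteq\dots\subseteq\M_{r-1}$, and the empty subnetwork is $0$-tame. By (T1), a relay of a tame subnetwork $U\subseteq X$ has the same weight in $U$ as in $X$.

\begin{lem}\label{lem:weight}
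Let $D=B\sqcup(C\smallsetminus A)$ be the pushout in $\cat{Net}_r$ of an $i$-tame inclusion $A\subseteq C$ along $f\colon A\to B$. Then:
\begin{enumerate}
\item $w_D(e)=w_B(e)$ for every relay $e$ of $B$;
\item $w_D(e)\leq w_C(e)+1$ for every relay $e$ of $C\smallsetminus A$;
\item $w_D(e)=w_C(e)$ if moreover no switch port of $e$ lies in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By (T1), the tokens of $C\smallsetminus A$ sit on switches of $C\smallsetminus A$. The tokens of $B$ sit on switches of $B$. So a switch of $B$ is on in $D$ exactly when it is on in $B$, and a switch of $C\smallsetminus A$ is on in $D$ exactly when it is on in $C$. By (T2), a relay of $C\smallsetminus A$ has at most one switch port lying in $A$.
\end{proof}

\begin{prop}\label{prop:net}
For every $i<r$, the pair $(\cat{Net}_r,\M_i)$ is preadhesive and satisfies \textup{(VK)}.
\end{prop}

\begin{proof}
Isomorphisms are in $\M_i$. Condition (T1) is preserved by composition and inverse images, and also by pushouts, as the previous proof shows. We check (T2).

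\emph{Composition.} Let $U\subseteq V$ and $V\subseteq X$ be $i$-tame, and let $e\notin U$ have a port in $U$. If $e\in V$, use the tameness of $U$ in $V$ and the equality $w_V(e)=w_X(e)$. Otherwise $e$ is of kind (s) or (e) for $V$, and then it is of the same kind for $U$.

\emph{Pullbacks.} Let $h\colon Y\to X$, and let $U\subseteq X$ be $i$-tame. If $e\notin h^{-1}U$, then $h(e)\notin U$. A port of $e$ lies in $h^{-1}U$ exactly when the same port of $h(e)$ lies in $U$, and $w_Y(e)\leq w_X(h(e))$.

\emph{Pushouts.} A relay of $D$ outside $B$ is a relay of $C\smallsetminus A$. Its ports lying in $B$ are those that lay in $A$. If it was of kind (e), its weight is unchanged by Lemma~\ref{lem:weight}(3).

So the pair is preadhesive. The four underlying-set functors to $\cat{Set}$ are jointly conservative and preserve pullbacks and pushouts. Theorem~\ref{thm:family}(3) gives (VK).
\end{proof}

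\begin{lem}\label{lem:Q}
For every $i<r$, the reflector $Q$ sends $\M_i$ into $\M_i$. Moreover, $Q$ and $\eta_X^*$ are mutually inverse bijections between the $i$-tame subnetworks of $X$ and those of $QX$.
\end{lem}

\begin{proof}
Let $U\subseteq X$ be $i$-tame, and let $e$ be a closed relay with an end port in $U$. It cannot be of kind (s). It cannot be of kind (e) either, because $w_X(e)=r>i$. So $e$ belongs to $U$, and it is closed in $U$.

It follows that the nodes of $U$ form a union of $\sim_X$-classes, on which $\sim_X$ and $\sim_U$ coincide. Hence $QU\to QX$ is injective and $\eta_X^{-1}(QU)=U$. The subnetwork $QU$ is $i$-tame, since neither the weights nor the ports lying in it have changed.

Conversely, let $Z\subseteq QX$ be $i$-tame. Then $U=\eta_X^{-1}Z$ is $i$-tame by Proposition~\ref{prop:net}, and $QU=\eta_X(U)=Z$ because $\eta_X$ is surjective.
\end{proof}

\begin{thm}\label{thm:K}
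For every $i<r$, the pair $(\cat K_r,\M_i)$ is weak adhesive HLR.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:net}, Lemma~\ref{lem:Q} and Theorem~\ref{thm:refl}, the pair is preadhesive and satisfies (V).

Let $D$ be an $\M_i,\M_i$-pushout of settled networks, computed in $\cat{Net}_r$. Both $B$ and $C$ are tame in $D$, so each closed relay of $D$ is already closed in $B$ or in $C$. Thus $D$ is settled. The inclusion $\cat K_r\to\cat{Net}_r$ therefore preserves these pushouts. It is conservative and preserves pullbacks, so Theorem~\ref{thm:family}(1) gives (H).
\end{proof}

\subsection{An obstruction to embeddings}

Let $\bullet$ and $I$ be the networks consisting only of one node and of two nodes, respectively. The unique arrow $\nabla\colon I\to\bullet$ has two distinct sections.

\begin{thm}\label{thm:noemb}
Every exact functor $F$ from $(\cat K_r,\M_0)$ to a partial map adhesive pair $(\cat B,\N)$ inverts $\nabla$ and identifies its two sections. In particular, no family of such functors is jointly conservative or jointly faithful.
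\end{thm}

\begin{proof}
For $0\leq k\leq r$, take the network with two nodes, $r$ switches and one relay whose ports point to these $r+2$ elements. Put one token on each of its first $k$ switches, and let $Y_k$ be the reflection of the result. So $Y_k$ has two nodes for $k<r$, while $Y_r$ has only one. Let $u_k\colon I\to Y_k$ select the two ends of the relay.

Let $S$ be a single switch without tokens, and let $f\colon S\to S'$ add one token. For $k<r$, let $\sigma_k\colon S\to Y_k$ select the switch with index $k+1$. This switch carries no token, and the relay is of kind (s), so $\sigma_k\in\M_0$. In $\cat K_r$ we have an $\M_0$-pushout
\[
\begin{tikzcd}
S \ar[r,"f"] \ar[d,"\sigma_k"'] & S' \ar[d]\\
Y_k \ar[r,"g_k"'] & Y_{k+1}
\end{tikzcd}
\qquad\text{with } g_ku_k=u_{k+1}.
\]

We prove by induction that $Fu_k\in\N$. For $k=0$ the relay is of kind (e) with weight $0$, so $u_0\in\M_0$. Suppose that $Fu_k\in\N$ with $k<r$. The image of the square above is an $\N$-pushout. The pullback of $\emptyset\to S'$ along $f$ and the pullback of $\sigma_k$ along $u_k$ are both empty. Both are $\M_0$-pullbacks, so $F$ preserves them.

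Hence $F\emptyset\to FS'$ and $Fu_k$ form a compatible pair, with common inverse image $F\emptyset\to FS$. Its comparison arrow has domain $F\emptyset+_{F\emptyset}FI=FI$ and equals $F(g_ku_k)=Fu_{k+1}$. By Lemma~\ref{lem:char}, this arrow is in $\N$.

In particular $Fu_r$ is monic. Since $u_r$ factors through $\nabla$, the split epimorphism $F\nabla$ is monic, and so it is invertible. Its inverse is the image of each section of $\nabla$.
\end{proof}

\begin{cor}
No functor from $\cat K_r$ to a topos or a quasitopos which preserves $\M_0$-pullbacks and $\M_0$-pushouts is faithful or conservative.
\end{cor}

\begin{proof}
By (pb), each arrow of $\M_0$ is the pullback of the two legs of its cokernel pair, and hence their equaliser. The functor preserves this pullback and this pushout. So it sends $\M_0$ to regular monomorphisms, and it is exact.
\end{proof}

\begin{rem}
Theorem~\ref{thm:noemb} also marks a limit of the method of \cite{CGM22}. One cannot obtain (V) for $(\cat K_r,\M_0)$ from Theorem~\ref{thm:family}(2) with targets that are toposes, quasitoposes or any other partial map adhesive categories. This is why we needed Theorem~\ref{thm:refl}.
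\end{rem}

\subsection{Embeddability is not finitely axiomatisable}

The previous proof used $r$ pushouts, and the next lemma explains why. It will yield an analogue of Mal'cev's theorem that no finite set of conditions characterises the semigroups embeddable in groups \cite{Mal40}.

\begin{lem}\label{lem:growth}
Let $i+1<r$. In the pair $(\cat K_r,\M_i)$, every comparison arrow belongs to $\M_{i+1}$.
\end{lem}

\begin{proof}
A comparison arrow in $\cat K_r$ is the image under $Q$ of the comparison arrow in $\cat{Net}_r$. By Lemma~\ref{lem:Q}, it suffices to treat the latter. It is the inclusion
\[D'=B'\sqcup(C'\smallsetminus A)\ \subseteq\ B\sqcup(C\smallsetminus A)=D.\]
Compatibility gives $n^{-1}D'=B'$ and $g^{-1}D'=C'$.

A token sitting on a switch of $D'$ comes from $B$ or from $C$, where it sits on a switch of $B'$ or of $C'$. It therefore comes from $B'$ or from $C'$, which proves (T1).

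For (T2), let $e\notin D'$ be a relay with a port in $D'$. If $e\in B$, its ports lying in $D'$ are those lying in $B'$, and its weight is unchanged by Lemma~\ref{lem:weight}(1). If $e\in C\smallsetminus A$, its ports lying in $D'$ are those lying in $C'$, and its weight has grown by at most one by Lemma~\ref{lem:weight}(2). In both cases $e$ is of kind (s), or has no switch port in $D'$ and weight at most $i+1$.
\end{proof}

We regard a small pair as a structure for the two-sorted first-order language of categories, with a unary predicate on arrows for $\M$. Being preadhesive and each of (H) and (V) are expressed by sentences of this language. We take $\cat K_r$ to be small by using only hereditarily finite sets.

\begin{defi}
A pair $(\cat A,\M)$ is \emph{extendable} if $(\cat A,\N)$ is partial map adhesive for some class $\N\supseteq\M$.
\end{defi}

\begin{thm}\label{thm:ultra}
A first-order sentence which holds in every small extendable weak adhesive HLR pair holds in $(\cat K_r,\M_0)$ for all but finitely many $r$.
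\end{thm}

\begin{proof}
Suppose that such a sentence $\varphi$ fails for infinitely many $r$. Choose a nonprincipal ultrafilter on the positive integers which contains the set of these $r$. Equip $\cat K_r$ with predicates $\M_i$ for all $i\in\mathbb N$, putting $\M_i=\M_{r-1}$ for $i\geq r$. Let $\cat K$ be the ultraproduct of these structures.

Fix $i$. For every $r>i+1$, the following first-order statements hold in $\cat K_r$, by Theorem~\ref{thm:K} and Lemma~\ref{lem:growth}:
\begin{itemize}
\item $\M_i\subseteq\M_{i+1}$;
\item the pair with class $\M_i$ is preadhesive and weak adhesive HLR;
\item its comparison arrows lie in $\M_{i+1}$.
\end{itemize}
By \L o\'s's theorem, they hold in $\cat K$. For the same reason $\varphi$ fails in $(\cat K,\M_0)$.

Let $\N=\bigcup_{i\in\mathbb N}\M_i$ in $\cat K$. Any finitely many arrows of $\N$ lie in a common $\M_i$. Hence $(\cat K,\N)$ is preadhesive and satisfies (V). Likewise, an $\N$-pushout together with a compatible pair is defined over some $\M_i$, so its comparison arrow lies in $\M_{i+1}\subseteq\N$. By Lemma~\ref{lem:char}(3), the pair $(\cat K,\N)$ is partial map adhesive.

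Thus $(\cat K,\M_0)$ is a small extendable weak adhesive HLR pair in which $\varphi$ fails, a contradiction.
\end{proof}

\begin{cor}\label{cor:nfa}
None of the following properties of a small $\M$-adhesive category is equivalent to a finite set of first-order sentences, even among weak adhesive HLR categories:
\begin{enumerate}
\item being extendable;
\item having a fully faithful exact functor into a pair with partial map classifiers;
\item having a faithful exact functor into a partial map adhesive pair;
\item having a conservative exact functor into a partial map adhesive pair.
\end{enumerate}
\end{cor}

\begin{proof}
If $(\cat A,\M)$ is extendable, the identity $(\cat A,\M)\to(\cat A,\N)$ is exact. So (1) implies (2) by Theorem~\ref{thm:class}, and (2) implies (3) and (4). By Theorem~\ref{thm:noemb}, no $(\cat K_r,\M_0)$ has any of the four properties. The conjunction of a finite axiomatisation would hold in all small extendable weak adhesive HLR pairs and fail in every $(\cat K_r,\M_0)$. This contradicts Theorem~\ref{thm:ultra}.
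\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined how hereditary pushouts relate to the Van Kampen conditions. If $\M$ contains the split monomorphisms, $\M$-adhesivity and partial map adhesivity coincide, and one may reason inside a category with partial map classifiers. For general $\M$ the first notion is strictly weaker, and the difference can persist under every exact embedding. So arguments carried out in toposes or quasitoposes do not automatically apply to all $\M$-adhesive categories, even to weak adhesive HLR categories of finite structures.

Two questions remain. Corollary~\ref{cor:nfa} rules out a finite description of the embeddable categories, but we have not given an explicit infinite one, comparable to Mal'cev's conditions for semigroups. We also do not know whether every small $\M$-adhesive category can be obtained from toposes by combining conservative families with reflections, as $\cat K_r$ was.

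\end{document}
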